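\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sph{{\mathbb S}^2}
\def\nil{{\mathrm{Nil}}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cQ{{\cal Q}}
\def\cH{{\cal H}}
\DeclareMathOperator{\dv}{div}
\def\eop{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp lower bounds for the spinor energy of surfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}
\label{sec1}

This paper concerns the spinor energy
$$
E(M)=\frac14\int_M\Big(H^2-\frac{\nu^2}{4}\Big)d\mu
$$
of closed surfaces in the Heisenberg group $\nil$. Here $H$ is the
mean curvature and $\nu$ is the vertical component of the unit normal.
Berdinsky and Taimanov obtained this analog of the Willmore functional
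from the Weierstrass representation \cite{BT1}.

In \cite{BT2} they found a formula for $E$ on surfaces of revolution.
It shows that $E>0$ for tori of revolution, and that $E\ge\pi$ for
spheres of revolution, with equality only for the constant mean
curvature (cmc) spheres. The result on spheres was extended to other
homogeneous spaces in \cite{Ber,BV}, again under rotational symmetry.
The cmc spheres are now known to be isoperimetric \cite{EM}. Among the
problems posed in \cite{BT2} are to extend the formula to all surfaces,
to find a substitute for the Willmore conjecture, and to show that the
cmc spheres minimize $E$ among all spheres.

We solve the first of these problems. For any closed surface and any
vertical axis, $E$ is the sum of a topological term, the integral of a
square, and an explicit nonpositive term which vanishes exactly on the
surfaces of revolution about that axis (Theorem \ref{th-formula}).

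We solve the second problem for tori of revolution. The bound $E>0$
improves to
$$
E>\frac{\pi^2}{2},
$$
and this constant is optimal (Theorem \ref{th-tori}).

As to the third problem, we prove $E\ge\pi$, with equality only for cmc
spheres, for two classes of surfaces without symmetry: the closed
surfaces of Gauss curvature $K\ge1$, and the closed surfaces of any
genus and sufficiently small area (Theorem \ref{th-global}). The same
holds for surfaces of large mean curvature and for surfaces in a thin
vertical cylinder (Corollary \ref{cor-thin}).

Some restriction is necessary here. We express the Morse index of every
cmc sphere through a Sturm--Liouville problem (Theorem \ref{th-index}),
and we find the exact range of local minimality: a cmc sphere is a local
minimum of $E$ if and only if $H>H_*$, where $H_*$ is determined by this
problem and $0.396<H_*<0.4$ (Theorem \ref{th-local}).

The hypotheses and the remaining questions are discussed in
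\S\ref{sec7}. Two computations are postponed to \S\ref{sec8}.

\section{Surfaces in the Heisenberg group}
\label{sec2}

For $\tau>0$ let $\nil(\tau)$ be $\R^3$ with the metric
$$
dx^2+dy^2+\big(dz+\tau(y\,dx-x\,dy)\big)^2 .
$$
The space $\nil$ of \cite{BT2} is $\nil(\frac12)$. The fields
$e_1=\partial_x-\tau y\partial_z$, $e_2=\partial_y+\tau x\partial_z$,
$e_3=\partial_z$ form a positive left-invariant orthonormal frame.

All surfaces are smooth, connected, oriented and immersed. We write
$n=n_1e_1+n_2e_2+\nu e_3$ for the unit normal, $S=-\bar\nabla n$ for the
shape operator, $S^0=S-HI$ for its traceless part, and $JX=n\times X$.
Operators carry the Hilbert--Schmidt scalar product, and $\|\cdot\|$ is
the $L^2$ norm. In $\nil(\tau)$ we put
$$
E(M)=\frac14\int_M(H^2-\tau^2\nu^2)\,d\mu .
$$
Multiplication of the coordinates by $k$ is a homothety
$\nil(\tau)\to\nil(\tau/k)$ and preserves $E$. So in the proofs we may
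choose $\tau$ as is convenient.

Put
$$
\zeta=x+iy,\quad \rho=|\zeta|,\quad w=\sqrt{1+\tau^2\rho^2},\quad
q=1+2\tau^2\rho^2,\quad \lambda=\frac{\tau^2}{w^2}.
$$
The rotations about the $z$-axis are generated by the Killing field
$$
R=-ye_1+xe_2-\tau\rho^2e_3 .
$$
A left translation preserves the frame and adds a constant to $\zeta$,
so any vertical line may be taken for this axis. We have
$$
\bar\nabla_Xe_3=\tau X\times e_3,\qquad
\bar\nabla_XR=(qe_3+\tau R)\times X,\qquad R\times e_3=xe_1+ye_2 .
$$
Split $e_3=T+\nu n$ and $R=P+jn$ into tangential and normal parts. The
last formulas give
\begin{equation}
\label{struct}
\begin{aligned}
\nabla\nu&=-ST-\tau JT, & \dv T&=2H\nu, & \dv JT&=2\tau\nu,\\
\nabla j&=-SP+qJT+\tau JP, & \dv P&=2Hj, & \dv JP&=-2(q\nu+\tau j),
\end{aligned}
\end{equation}
and
\begin{equation}
\label{norms}
\begin{gathered}
|T|^2=1-\nu^2,\qquad |P|^2=\rho^2w^2-j^2,\qquad
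\langle T,P\rangle=-\tau\rho^2-\nu j,\\
\nabla\lambda=2\lambda^2(\nu JP-jJT).
\end{gathered}
\end{equation}
The Gauss and Codazzi equations are (see \cite{Dan})
\begin{equation}
\label{GC}
K=H^2-\tfrac12|S^0|^2+\tau^2(1-4\nu^2),\qquad
\dv S^0=\nabla H-4\tau^2\nu T .
\end{equation}

For tangent vectors $X,Y$ let $X*Y$ be the traceless symmetric operator
such that
$$
\langle A,X*Y\rangle=\langle AX,JY\rangle+\langle AY,JX\rangle
\quad\mbox{for all symmetric } A .
$$
We often identify a tangent plane isometrically with $\C$ so that $J=i$.
Then $X*Y$ is the map $v\mapsto iXY\bar v$. Hence
$$
|X*Y|^2=2|X|^2|Y|^2,\qquad (X*Y)X=|X|^2JY,\qquad (X*Y)JX=|X|^2Y,
$$
and for vector fields
\begin{equation}
\label{divstar}
\dv(X*Y)=(\dv X)JY+(\dv JX)Y+(\dv Y)JX+(\dv JY)X .
\end{equation}
The main role below is played by the operator
$$
B=\lambda\,T*P .
$$

\section{The spinor energy of general surfaces}
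\label{sec3}

\subsection{Surfaces of revolution and cmc spheres}

A surface of revolution is generated by a curve $(u,v)=(\rho,z)$. With a
suitable parameter $s$ and angle $\sigma$ we have (see \cite{FMP,BT2})
\begin{equation}
\label{profile}
\dot u=\cos\sigma,\quad \dot v=w\sin\sigma,\quad
2H=\dot\sigma+p,\quad\mbox{where } p=\frac{\sin\sigma}{u}.
\end{equation}
Moreover $xn_1+yn_2=-p\rho^2$ and $d\mu=uw\,ds\,d\phi$, where $\phi$ is
the angle of rotation.

On such a surface $j=0$ and $P=R$. From
$\langle T,R\rangle=-\tau\rho^2$ and $\langle T,JR\rangle=-p\rho^2$ we get
\begin{equation}
\label{TR}
w^2T=-(\tau+pJ)R .
\end{equation}
Since $\nabla j=0$ and $BR=\tau^2\rho^2JT$, it follows that
$(S-B)R=w^2JT+\tau JR=pR$. Thus $p$ and $\dot\sigma$ are the eigenvalues
of $S-B$, and
\begin{equation}
\label{eigen}
|S^0-B|^2=\tfrac12(\dot\sigma-p)^2 .
\end{equation}

For each $H>0$ there is a cmc sphere $\Sigma_H$, unique up to left
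translations \cite{AR}. It is the embedded surface of revolution with
$p\equiv H$, and its Gauss map $(n_1,n_2,\nu)$ covers the unit sphere
$\Sph$. The equations $j=0$, $p=H$, \eqref{TR} and \eqref{eigen} show
that on $\Sigma_H$
\begin{equation}
\label{sphere}
n_1+in_2=-(H-i\tau\nu)\zeta,\qquad S^0=B=B_H .
\end{equation}
Here, for any surface and any constant $H_0>0$, we define
$$
B_{H_0}=\frac{i\tau^2}{H_0-i\tau}\,T*T:\quad
v\mapsto-\frac{\tau^2T^2}{H_0-i\tau}\,\bar v .
$$
On a surface of constant mean curvature $H_0$ the tensor $S^0-B_{H_0}$
corresponds, up to a constant factor, to the Abresch--Rosenberg
differential.

\subsection{The main formula}

\begin{theorem}
\label{th-formula}
For every closed surface $M$ in $\nil(\tau)$ and every choice of the
vertical axis,
\begin{equation}
\label{main}
E(M)=\frac{\pi\chi(M)}{2}+\frac18\int_M|S^0-B|^2d\mu
-\frac14\int_M(1+\nu^2)\lambda^2j^2\,d\mu .
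\end{equation}
Moreover, $S^0\equiv B$ if and only if $M$ is a cmc sphere with this axis.
\end{theorem}

{\it Proof.} Let $Y=\lambda(\nu JP+jJT)$. By \eqref{struct} and
\eqref{norms},
$$
\dv Y=-\langle S^0,B\rangle+\lambda q(1-3\nu^2)
+2\lambda^2(\rho^2w^2\nu^2-j^2).
$$
Put $a=\lambda^2\rho^2w^2=\lambda q-\tau^2$. Then
$\frac12|B|^2=(1-\nu^2)(a-\lambda^2j^2)$, and the Gauss equation gives
\begin{align*}
H^2-\tau^2\nu^2-K+\dv Y
&=\tfrac12|S^0|^2-\langle S^0,B\rangle+a(1-\nu^2)-2\lambda^2j^2\\
&=\tfrac12|S^0-B|^2-(1+\nu^2)\lambda^2j^2 .
\end{align*}
Integration yields \eqref{main}.

Now suppose that $S^0=B$. Then \eqref{struct} becomes
$$
J\nabla\nu=-HJT+\tau T+\lambda|T|^2P,\qquad
J\nabla j=-HJP-\tau P-(w^2+\lambda j^2)T .
$$
By \eqref{divstar},
$$
\dv B=2\lambda\big[H\nu JP+HjJT+\tau\nu P-(q\nu+\tau j)T\big]
+2\lambda^2\big(\nu|P|^2T-j|T|^2P\big).
$$
With $\psi=\nu j$, the Codazzi equation therefore reads
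$$
\nabla H=-2\lambda J\nabla\psi-4\lambda^2j\psi\,T .
$$
As $\dv J\nabla H=0$, we obtain
$$
\dv\big(\lambda\nabla\psi-2\lambda^2j\psi\,JT\big)=0 .
$$
Regard this as a linear elliptic equation for $\psi$. The adjoint
operator annihilates the constants, so the principal eigenvalue is zero.
By the Krein--Rutman theorem, all solutions are multiples of one positive
function. But $\nu=0$ at a maximum point of $x$ on $M$. Hence
$\psi\equiv0$, and $H$ is constant.

At a zero of $\nu$ we have
$\langle\nabla\nu,JT\rangle=-\tau-\lambda\langle T,P\rangle=-\tau/w^2\ne0$.
So $\nu\neq0$ on a dense set, and $j\equiv0$. Thus $M$ is a closed cmc
surface of revolution, and $p=H$ by \eqref{eigen}. This means that $M$ is
a cmc sphere with the given axis. The converse is contained in
\eqref{sphere}. \eop

\begin{corollary}
For every immersed sphere and every vertical axis,
$$
E(M)+\frac{\tau^4}{4}\int_M
\frac{(1+\nu^2)\langle R,n\rangle^2}{(1+\tau^2\rho^2)^2}\,d\mu\ \ge\ \pi ,
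$$
with equality exactly for the cmc spheres with this axis.
\end{corollary}

For $j=0$, \eqref{main} and \eqref{eigen} give back the formula of
\cite{BT2}:\footnote{For $\tau=\frac12$ we have $2uw=\sqrt{4u^2+u^4}$. The
coefficient $\pi/8$ in Theorem 2 of the arXiv version of \cite{BT2} should
be read as $\pi/16$, in agreement with the computation preceding it.}
\begin{equation}
\label{rot}
E(M)=\frac{\pi\chi(M)}2+\frac\pi8\int
\Big(\dot\sigma-\frac{\sin\sigma}u\Big)^2uw\,ds .
\end{equation}
Since $S^0-B$ and $j$ vanish on $\Sigma_H$, we also see from \eqref{main}
that $E(\Sigma_H)=\pi$ and that $\Sigma_H$ is a critical point of $E$, as
was proved in \cite{BT2}.

\section{Tori of revolution}
\label{sec4}

Give the half-plane $u>0$ the hyperbolic metric $u^{-2}(du^2+dv^2)$. Let
$\Gamma$ be a regular curve in it, with hyperbolic arc length $t$ and
Euclidean tangent angle $\sigma$. Its geodesic curvature is
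$\sigma'-\sin\sigma$, where $'=d/dt$. Put
$$
I(\Gamma)=\int(\sigma'-\sin\sigma)^2dt .
$$
If $\Gamma$ is closed, it generates a torus in $\R^3$ with
$\int H^2d\mu=\frac\pi2I(\Gamma)$. We use two known facts about closed
regular curves.
\begin{itemize}
\item $I(\Gamma)\ge4\pi$ (Langer and Singer \cite{LaSi}). By
approximation this also holds for curves of class $C^{1,1}$.
\item $I(\Gamma)\ge16$ if $\Gamma$ is not simple, because a closed
non-embedded surface in $\R^3$ has $\int H^2d\mu\ge8\pi$ (Li and Yau
\cite{LY}).
\end{itemize}
A profile in $\nil$ closes up when $\oint w\sin\sigma\,ds=0$, so the
Euclidean curve with the same $u(s)$ and $\sigma(s)$ is in general not
closed. This is the difficulty to be overcome.

\begin{theorem}
\label{th-tori}
Every torus of revolution in $\nil$ satisfies
$$
E(M)>\frac{\pi^2}{2},
$$
and $\pi^2/2$ is the infimum of $E$ over such tori. If the torus is not
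embedded, then $E(M)\ge 8\pi/5$.
\end{theorem}

{\it Proof.} Let $\gamma$ be the closed profile of $M$, and put $dt=ds/u$.
By \eqref{rot},
\begin{equation}
\label{torus}
E(M)=\frac\pi8\oint w(\sigma'-\sin\sigma)^2dt .
\end{equation}
Let $\tilde u=\int_0^uw\,du$. By \eqref{profile}, the closed curve
$\tilde\gamma=(\tilde u,v)$ has Euclidean tangent angle $\sigma$. It is
simple if and only if $\gamma$ is.

a) Let $\gamma$ be simple. Orient it counterclockwise. Then $\sigma$
increases by $2\pi$ over a period $\ell$. If $\Omega$ is the domain
bounded by $\gamma$, Green's formula gives
$$
\oint\sin\sigma\,ds=\oint\frac{dv}{w}
=\iint_\Omega\frac{d}{du}\Big(\frac1w\Big)du\,dv<0 .
$$
Choose $s_1<s_2$ with $\sigma(s_1)=0$, $\sigma(s_2)=\pi$ and
$0<\sigma<\pi$ in between. Then $s_2<s_1+\ell$. Let $\Gamma_1$ and
$\Gamma_2$ be the arcs of the curve $(u(s),\int\sin\sigma\,ds)$ over
$[s_1,s_2]$ and $[s_2,s_1+\ell]$. The second coordinate rises by some
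$a>0$ along $\Gamma_1$, and it falls by some $b>a$ along $\Gamma_2$.

Put $k=b/a>1$, and let $(u(s_1),v_0)$ be the end point of $\Gamma_2$. The
tangent there is $\partial_u$. Continue $\Gamma_2$ by the horizontal
segment to $(ku(s_1),v_0)$. Then follow a vertical translate of the
dilated arc $k\Gamma_1$, which arrives at $(ku(s_2),v_0+b)$ with tangent
$-\partial_u$. Finally follow the horizontal segment to
$(u(s_2),v_0+b)$, which is the initial point of $\Gamma_2$. We obtain a
closed regular $C^{1,1}$ curve $\Gamma$.

Horizontal segments are hyperbolic geodesics, while dilations and
vertical translations are hyperbolic isometries. Therefore
$$
\oint_\gamma(\sigma'-\sin\sigma)^2dt=I(\Gamma_1)+I(\Gamma_2)
=I(\Gamma)\ge4\pi .
$$
Since $w>1$, \eqref{torus} gives $E(M)>\pi^2/2$.

b) Let $\gamma$ be not simple. Put $\beta=\tilde u/(uw)$. The hyperbolic
length element of $\tilde\gamma$ is $dt/\beta$, and
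$\oint\sigma'\sin\sigma\,dt=0$. Hence
$$
16\le I(\tilde\gamma)
=\oint\big(\beta\sigma'^2+\beta^{-1}\sin^2\sigma\big)dt .
$$
The function $w\geq 1$ increases with $u$ and $w/u$ decreases, so
$\max(\frac12,\frac1w)\le\beta\le1$. It follows that
$$
w(3-\beta-\beta^{-1})\ge1 .
$$
Indeed, the left side is at least $w/2$, which suffices for $w\ge2$. It
is also at least $1+(w-1)(2-w)$, which suffices for $w\le2$.

The quadratic form
$$
\tfrac54w(\xi_1-\xi_2)^2+3\xi_1\xi_2-\beta\xi_1^2-\beta^{-1}\xi_2^2
$$
has a positive coefficient at $\xi_1^2$, and its determinant is
$\frac54[w(3-\beta-\beta^{-1})-1]\ge0$. So the form is nonnegative.
Putting $\xi_1=\sigma'$, $\xi_2=\sin\sigma$ and integrating, we get
$$
E(M)\ge\frac\pi8\cdot\frac45\cdot16=\frac{8\pi}5>\frac{\pi^2}2 .
$$

c) The torus with profile $(u-\sqrt2r)^2+v^2=r^2$ in $\nil(\tau)$ has the
same energy as the torus with $r=1$ in $\nil(r\tau)$. As $r\to0$, the
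metric of $\nil(r\tau)$ tends to the Euclidean one. So $4E$ tends to
$2\pi^2$, the Willmore energy of the Clifford torus. \eop

\section{CMC spheres as global minima}
\label{sec5}

\subsection{The choice of the axis}

To get a lower bound from \eqref{main} we choose the axis so that the
last term is small. Given a surface and a constant $H_0>0$, put
$$
f=H-H_0,\qquad \alpha=S^0-B_{H_0},\qquad
\zeta_0=\zeta+\frac{n_1+in_2}{H_0-i\tau\nu}.
$$
By \eqref{sphere}, $\zeta_0$ is the position of the axis of the translate
of $\Sigma_{H_0}$ which is tangent to the surface at the given point.

\begin{proposition}
\label{prop-axis}
On any surface
\begin{equation}
\label{cod}
\dv\alpha=\nabla f+fb
\end{equation}
for a vector field $b$ with $|b|\le2\tau^2/\sqrt{H_0^2+\tau^2}$, and
\begin{equation}
\label{dzeta}
|d\zeta_0|^2\le\frac{H_0^2+\tau^2}{H_0^4}\,\big(2f^2+|\alpha|^2\big).
\end{equation}
If $M$ is a sphere and $[\zeta_0]$ is the mean value of $\zeta_0$, then
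\begin{equation}
\label{lower}
4\big(E(M)-\pi\big)\ge\tfrac13\|\alpha\|^2
-2\tau^4\big\|\zeta_0-[\zeta_0]\big\|^2 .
\end{equation}
\end{proposition}

{\it Proof.} By \eqref{divstar}, $\dv(T*T)=4i\nu(H-i\tau)T$. Together with
the Codazzi equation this gives \eqref{cod} with
$b=4\tau^2\nu T/(H_0-i\tau)$.

Let $\Phi(n)=(n_1+in_2)/(H_0-i\tau\nu)$, a function on $\Sph$. In the
left-invariant frame, $d\zeta_0(X)$ is the sum of $-d\Phi(SX)$ and a term
which depends only on $n$ and $X$. Also $B_{H_0}$ depends only on $n$. On
$\Sigma_{H_0}$ we have $\zeta_0=0$ and $S=H_0I+B_{H_0}$, and every normal
$n$ occurs there. Hence on any surface
$$
d\zeta_0=-d\Phi\circ(fI+\alpha).
$$
On a vector with components $\xi_1,\xi_2$ along a meridian and a parallel
of $\Sph$, the value of $d\Phi$ is, up to a factor of modulus one,
$$
\frac{\nu(H_0\xi_1+\tau\xi_2)+i(H_0\xi_2-\tau\xi_1)}{(H_0-i\tau\nu)^2}.
$$
So the operator norm of $d\Phi$ is at most $\sqrt{H_0^2+\tau^2}/H_0^2$.
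This proves \eqref{dzeta}.

Choose the axis so that $[\zeta_0]=0$. In the left-invariant frame,
$\lambda R$ is the map
$$
\zeta\mapsto\frac{\tau^2(i\zeta,-\tau|\zeta|^2)}{1+\tau^2|\zeta|^2}
\in\C\times\R .
$$
It is conformal with length factor $\lambda$, and so it is
$\tau^2$-Lipschitz. Thus the vector
$V=(\lambda R)(\zeta)-(\lambda R)(\zeta-\zeta_0)$ satisfies
$|V|\le\tau^2|\zeta_0|$.

The point of $\Sigma_{H_0}$ with normal $n$ lies over $\zeta-\zeta_0$,
and there $j=0$ and $B=B_{H_0}$. Hence on $M$ we have
$\lambda j=\langle V,n\rangle$ and $B-B_{H_0}=T*V^\top$, where $V^\top$ is
the tangential part of $V$. It follows that
$$
\tfrac12|S^0-B|^2-(1+\nu^2)\lambda^2j^2
\ge\tfrac13|\alpha|^2-|T*V^\top|^2-2\langle V,n\rangle^2
\ge\tfrac13|\alpha|^2-2|V|^2 .
$$
Now \eqref{lower} follows from \eqref{main}. \eop

\subsection{The lower bound without symmetry}

\begin{theorem}
\label{th-global}
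There is $\varepsilon>0$ with the following property. Let $M$ be a closed
surface in $\nil$, of any genus, such that either

a) its Gauss curvature satisfies $K\ge1$, or

b) its area is at most $\varepsilon$.

\noindent Then $E(M)\ge\pi$, with equality if and only if $M$ is a cmc
sphere.
\end{theorem}

{\it Proof.} In both cases we take for $H_0$ the mean value of $H$, so that
$f$ has mean value zero.

a) Rescale to $\tau=1$, so that $K\ge4$. Then $M$ is a sphere, and
$H^2\ge3$ by \eqref{GC}. Orient $M$ so that $H\ge\sqrt3$. Then $|b|\le1$
in \eqref{cod}, and the coefficient in \eqref{dzeta} is at most $4/9$.

We estimate $f$ by the method of De Lellis--Topping \cite{DT} and Perez
\cite{Per}. Solve $\Delta\psi=f$, and let $(\nabla^2\psi)^0$ be the
traceless Hessian. Bochner's formula gives
$$
\|(\nabla^2\psi)^0\|^2+4\|\nabla\psi\|^2\le\tfrac12\|f\|^2 .
$$
By \eqref{cod} and the Cauchy--Schwarz inequality,
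$$
\|f\|^2=\int_M\big(\langle\alpha,(\nabla^2\psi)^0\rangle
+f\langle b,\nabla\psi\rangle\big)d\mu
\le\Big(\|\alpha\|^2+\tfrac14\|f\|^2\Big)^{1/2}\frac{\|f\|}{\sqrt2}.
$$
Thus $\|f\|^2\le\frac47\|\alpha\|^2$. By the Lichnerowicz theorem the
first nonzero eigenvalue of $-\Delta$ is at least $8$, so
$$
\big\|\zeta_0-[\zeta_0]\big\|^2
\le\frac18\cdot\frac49\cdot\frac{15}7\,\|\alpha\|^2
=\frac5{42}\|\alpha\|^2 .
$$
Now \eqref{lower} gives $4(E-\pi)\ge\frac2{21}\|\alpha\|^2$. If $E=\pi$,
then $\alpha=0$, and hence $f=0$.

b) Suppose that $E(M)\le\pi$ and that the area $|M|$ is small. We must
show that $M$ is a cmc sphere. Below, $C$ denotes constants independent
of $M$. As in the work of Lamm and Metzger on small Willmore surfaces
\cite{LM}, we first show that $M$ is nearly round.

Apply the Nash theorem to a compact quotient of $\nil$. This gives an
isometric immersion $\nil\to\R^d$ with bounded second fundamental form.
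The mean curvature vector of $M$ in $\R^d$ satisfies
$H^2\le|\vec H|^2\le H^2+C$. Hence
$$
{\cal W}=\int_M|\vec H|^2d\mu\le4\pi+C|M| .
$$
For small $|M|$ the surface is therefore embedded in $\R^d$ \cite{LY}.
It is also a sphere. Indeed, in each positive genus the infimum of
${\cal W}$ is attained \cite{Sim,BK} and so exceeds $4\pi$, and these
infima tend to $8\pi$ as the genus grows \cite{KLS}.

Rescale so that $|M|=4\pi$. Now $M$ lies in $\nil(\tau)$ with small
$\tau$, and $0\le|\vec H|^2-H^2\le C\tau^2$. The traceless second
fundamental form $A^0$ of $M$ in $\R^d$ satisfies
$$
\|S^0\|^2\le\|A^0\|^2=2({\cal W}-4\pi)\le C\tau^2 .
$$
We apply the theorem of Lamm and Sch\"atzle \cite[Theorem 1.2]{LSch},
which extends that of De Lellis and M\"uller \cite{DM}. It states that an
embedded sphere in $\R^d$ of area $4\pi$ with small $\|A^0\|$ has, after a
rigid motion, a conformal parametrization $\Psi$ by the round sphere
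$(\Sph,g_0)$, with induced metric $e^{2\omega}g_0$, such that
$$
\|\Psi-\mathrm{id}\|_{W^{2,2}}+\|\omega\|_{L^\infty}\le C\|A^0\| .
$$
Since $2e^{2\omega}=|d\Psi|^2$ and $2\vec H=e^{-2\omega}\Delta_{g_0}\Psi$,
it follows that
\begin{equation}
\label{round}
\|\nabla\omega\|\le C,\qquad \int_M|H|\,d\mu=4\pi+O(\tau).
\end{equation}

We claim that if $\nabla f=\dv A+X$ for a symmetric tensor $A$ and a
vector field $X$, then
\begin{equation}
\label{korn}
\|f\|_{L^1}\le C\big(\|A\|+\|X\|_{L^1}\big).
\end{equation}
To see this, solve $\Delta\psi=\mathrm{sign}f-[\mathrm{sign}f]$. The
function $\Delta_{g_0}\psi$ is uniformly bounded, so $\nabla\psi$ is
bounded in $W^{1,4}(\Sph,g_0)$ and hence in $L^\infty$. The Hessians of
$\psi$ in the two metrics differ by at most $C|\nabla\omega||\nabla\psi|$,
so $\|\nabla^2\psi\|\le C$. Now \eqref{korn} follows from
$$
\|f\|_{L^1}=\int_M f\Delta\psi\,d\mu
=\int_M\big(\langle A,\nabla^2\psi\rangle
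-\langle X,\nabla\psi\rangle\big)d\mu .
$$

Applying \eqref{korn} to the Codazzi equation, we get
$\|f\|_{L^1}\le C\tau$. By \eqref{round} we may then orient $M$ so that
$H_0=1+O(\tau)$. Next apply \eqref{korn} to \eqref{cod}. As
$|b|\le C\tau^2$, for small $\tau$ we get $\|f\|_{L^1}\le C\|\alpha\|$.
The Sobolev--Poincar\'e inequality and \eqref{dzeta} give
$$
\big\|\zeta_0-[\zeta_0]\big\|\le C\|d\zeta_0\|_{L^1}\le C\|\alpha\| .
$$
By \eqref{lower}, $0\ge(\frac13-C\tau^4)\|\alpha\|^2$. For small $\tau$
this forces $\alpha=0$, and hence $f=0$. \eop

\begin{corollary}
\label{cor-thin}
There is $r>0$ such that the conclusion of Theorem \ref{th-global} holds
for all closed surfaces in $\nil$ with $|H|\ge1/r$, and for all closed
surfaces contained in a solid vertical cylinder of radius $r$.
\end{corollary}

{\it Proof.} Let $E(M)\le\pi$, so that $\|H\|^2\le4\pi+\frac14|M|$. In the
first case $|M|\le r^2\|H\|^2$. In the second case take the axis of the
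cylinder for the $z$-axis. The tangential divergence of $xe_1+ye_2$ is
$1+\nu^2+O(r)\ge\frac12$, and the first variation of area gives
$\frac12|M|\le2r\int|H|\,d\mu$. Thus in both cases
$|M|\le16r^2(4\pi+\frac14|M|)$. For small $r$ this implies
$|M|\le\varepsilon$. \eop

\section{CMC spheres as local minima}
\label{sec6}

\subsection{The second variation}

Put $h=H^2/\tau^2$ for the sphere $\Sigma_H$, so that $h=4H^2$ in $\nil$.
In the computations we take $\tau=1$ and write
$$
c=h+1,\qquad D=h+\nu^2 .
$$
By \eqref{sphere} and \eqref{struct}, on $\Sigma_H$ we have
$$
\rho^2=\frac{1-\nu^2}D,\quad w^2=\frac cD,\quad
|R|^2=\frac{c(1-\nu^2)}{D^2},\quad
|\nabla\nu|^2=\frac{D^2(1-\nu^2)}c .
$$
Let $\theta$ be the angle of rotation, measured from a curve orthogonal to
the orbits. Then $R=\partial_\theta$, and the induced metric is
$$
g=\frac c{D^2}\,g_0,\qquad
g_0=\frac{d\nu^2}{1-\nu^2}+(1-\nu^2)d\theta^2 .
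$$
In this section and in \S\ref{sec8}, the symbols $\nabla,\dv,\Delta$
without a subscript refer to the round metric $g_0$, and $L=\Delta+2$.
The Jacobi operator of $\Sigma_H$ annihilates $\nu$, so it equals
$c^{-1}D^2L$. This fact is known from Torralbo and Urbano \cite{TU}.

\begin{proposition}
The second variation of $4E$ at $\Sigma_H$ with normal speed $\varphi$ is
\begin{equation}
\label{Q}
\cQ(\varphi)=\int_{\Sph}\Big(\frac{D^2}{2c}(L\varphi)^2
+D|\nabla\varphi|^2-2\varphi_\theta^2-(4D-2c)\varphi^2\Big)d\mu_0 .
\end{equation}
\end{proposition}

{\it Proof.} Denote the mean curvature of the sphere by $H_0$, and write
$$
4E=\int(H-H_0)^2d\mu+G,\qquad G=\int(2H_0H-H_0^2-\nu^2)\,d\mu .
$$
The sphere is critical for $E$ and for the first summand, and hence for
$G$. The second variation of the first summand is
$2\int(\delta H)^2d\mu$, which is the first term of \eqref{Q}.

On any surface we have the standard formulas
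$\delta\,d\mu=-2H\varphi\,d\mu$, $\delta\nu=-d\varphi(T)$ and
$2\delta H=\Delta_g\varphi+(|S|^2+\mathrm{Ric}(n,n))\varphi$. With
\eqref{struct} they give
$$
\delta G=\int\Big(H_0\big(\mathrm{Ric}(n,n)-2\det S\big)
+2H(H_0^2-\nu^2)+2\langle ST,T\rangle\Big)\varphi\,d\mu .
$$
So the Hessian of $G$ at the sphere is given by a real self-adjoint
operator of second order. As $\delta S=\nabla_g^2\varphi$ up to terms of
lower order, its principal part is
$$
-D\Delta_g\varphi+2\langle H_0S^0+T\otimes T,\nabla_g^2\varphi\rangle .
$$
By \eqref{TR} and \eqref{sphere},
$H_0S^0+T\otimes T=c^{-1}D^2R\otimes R$.

A real self-adjoint operator of second order is determined by its
principal part up to a potential. Hence the Hessian of $G$ equals
$\int(D|\nabla\varphi|^2-2\varphi_\theta^2-U\varphi^2)\,d\mu_0$ for some
function $U$. Vertical translations preserve $G$, so $\nu$ lies in the
kernel. Thus $U\nu=-\dv(D\nabla\nu)=(4D-2c)\nu$. \eop

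Write $\cQ(\varphi)=\int\varphi\,\cP\varphi\,d\mu_0$, where
$$
\cP=\frac1{2c}LD^2L-\dv(D\nabla\,\cdot\,)+2\partial_\theta^2-4D+2c .
$$
This operator of fourth order can be reduced to
$$
\cL=-D^2\dv(D^{-1}\nabla\,\cdot\,),
$$
which is nonnegative and self-adjoint in $L^2(D^{-2}d\mu_0)$. Namely, we
have the following identities, proved in \S\ref{sec8.1}.

\begin{proposition}
\label{prop-id}
As operators on $\Sph$,
\begin{align}
\cL^2&=D^2\Delta L+2c\,\cL+4h\,\partial_\theta^2,\label{id1}\\
2cD^2\Delta\cP&=(\cL^2+4\partial_\theta^2)\,D^2L .\label{id2}
\end{align}
\end{proposition}

\subsection{The Morse index}

Let $\cH_m$ be the space of functions $(1-\nu^2)^{m/2}y(\nu)\cos m\theta$
with $y$ smooth on $[-1,1]$. The operators $\Delta$, $\cP$ and $\cL$
preserve $\cH_m$, and for $m\geq1$ they act in the same way on the space
with $\sin m\theta$. In terms of $y$, the operator $\cL$ becomes
\begin{equation}
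\label{SL}
\cL_my=-\frac{D^2}{(1-\nu^2)^m}\Big(\frac{(1-\nu^2)^{m+1}}{D}\,y'\Big)'
+\big(m(m+1)h+m(m-1)\nu^2\big)y .
\end{equation}
Its eigenvalues $\Lambda_{m,1}(h)<\Lambda_{m,2}(h)<\dots$ are simple, and
they depend smoothly on $h>0$.

\begin{proposition}
\label{prop-cross}
Let $m\ge2$. Then
\begin{equation}
\label{rough}
m(m+1)h<\Lambda_{m,1}(h)<2m^2h .
\end{equation}
If $\Lambda_{m,k}(h)=2m$, then $\Lambda_{m,k}'(h)>0$. In particular, the
equation $\Lambda_{m,1}(h)=2m$ has exactly one solution $h_m$, and
$\frac1m<h_m<\frac2{m+1}$.
\end{proposition}

{\it Proof.} The lower bound in \eqref{rough} is clear from \eqref{SL}. The
upper bound is given by the test function $y=1$, because
$$
\int_{-1}^1(\nu^2-h)\frac{(1-\nu^2)^m}{D^2}\,d\nu
=-\int_{-1}^1\Big(\frac\nu D\Big)'(1-\nu^2)^m d\nu<0 .
$$

Let $\eta\in\cH_m$ be an eigenfunction of $\cL$ with eigenvalue
$\Lambda=\Lambda_{m,k}(h)$. By \eqref{id1},
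$$
\Delta L\eta=\kappa D^{-2}\eta,\qquad \kappa=\Lambda^2-2c\Lambda+4hm^2 .
$$
Differentiating this equation in $h$ and pairing with $\eta$, we find
$$
\kappa'\int D^{-2}\eta^2d\mu_0=2\kappa\int D^{-3}\eta^2d\mu_0 .
$$
At a point where $\Lambda=2m$ we have $\kappa=4cm(m-1)$. Since $D\le c$,
we get
$$
2(2m-c)\Lambda'+4m(m-1)=\kappa'\ge\frac{2\kappa}c=8m(m-1).
$$
By \eqref{rough}, $c<2$ at such a point. Hence $\Lambda'>0$. \eop

\begin{theorem}
\label{th-index}
The Morse index of $\Sigma_H$ as a critical point of $E$ is
$$
2\,\#\{(m,k):\ m\ge2,\ \Lambda_{m,k}(h)<2m\},
$$
and its nullity is $4+2\,\#\{(m,k):\ m\ge2,\ \Lambda_{m,k}(h)=2m\}$. The
index is a nonincreasing function of $H$ and tends to infinity as $H\to0$.
\end{theorem}

{\it Proof.} Let $m=0$. Normal graphs of functions in $\cH_0$ are spheres
of revolution, so $\cQ\ge0$ on $\cH_0$ by \eqref{rot}. If $\cP\varphi=0$,
then \eqref{id2} gives $\cL^2(D^2L\varphi)=0$, so $D^2L\varphi$ is
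constant. Thus the kernel has dimension at most two. It contains $\nu$
and the normal speed of the family $H\mapsto\Sigma_H$. These are
independent, since $L$ annihilates only the first.

Let $m=1$. For $\varphi=\sqrt{1-\nu^2}\,y\cos\theta$, the last three terms
of \eqref{Q} add up to $\pi\int_{-1}^1D(1-\nu^2)^2y'^2d\nu$. So $\cQ\ge0$
on $\cH_1$, and the kernel is given by constant $y$. Counting also
$\sin\theta$, we see that the modes $m=0,1$ have index $0$ and nullity $4$.

Let $m\ge2$. On $\cH_m$ the operators $\Delta$, $L$ and $\cL+2m$ are
invertible. By \eqref{id2}, $D^2L$ maps the kernel of $\cP$ isomorphically
onto the kernel of $\cL-2m$. Since $-\Delta\ge m(m+1)$ on $\cH_m$ and
$D^2/c$ increases with $h$, formula \eqref{Q} gives
$$
\partial_h\cQ(\varphi)\ge4\int\varphi^2d\mu_0,\qquad
\cQ(\varphi)\ge\big(h(m^2+m-2)-2m^2-2\big)\int\varphi^2d\mu_0 .
$$
So the eigenvalues of $\cP$ on $\cH_m$ are continuous, strictly increasing
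functions of $h$, and they are positive for $h\ge3$. The number of
negative ones therefore equals the number of pairs $(k,h')$ with $h'>h$
and $\Lambda_{m,k}(h')=2m$. By Proposition \ref{prop-cross}, this is the
number of $k$ with $\Lambda_{m,k}(h)<2m$.

This proves the formulas and the monotonicity. By \eqref{rough}, every
$m$ with $2\le m\le1/h$ contributes to the index, so the index tends to
infinity. \eop

\subsection{The exact range of local minimality}

Let $h_2$ be the solution of $\Lambda_{2,1}(h)=4$, and put
$$
H_*=\tfrac12\sqrt{h_2}.
$$
In \S\ref{sec8.2} we show that $0.63<h_2<0.64$. Hence $0.396<H_*<0.4$.

\begin{theorem}
\label{th-local}
The cmc sphere $\Sigma_H$ in $\nil$ is a local minimum of $E$ if and only
if $H>H_*$. More precisely:

a) if $H>H_*$, then all surfaces in some $C^1$-neighborhood of $\Sigma_H$
satisfy $E\ge\pi$, with equality only for cmc spheres;

b) if $H\le H_*$, then every $C^\infty$-neighborhood of $\Sigma_H$ contains
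embedded spheres with $E<\pi$.
\end{theorem}

{\it Proof.} a) We have $h_m<\frac12<h_2$ for $m\ge3$. So for $h>h_2$ the
index is $0$ and the nullity is $4$.

The cmc spheres near $\Sigma_H$ form a smooth family $\Sigma(a)$,
$a\in\R^4$, parametrized by the mean curvature and the left translations,
with $\Sigma(0)=\Sigma_H$. Its four normal speeds $k_i(a)$ are linearly
independent, because no one-parameter group of left translations
preserves a compact surface. So they span the kernel of the second
variation $\cQ_a$. By ellipticity there is $\delta>0$ such that, for all
small $a$,
$$
\cQ_a(\varphi)\ge\delta\|\varphi\|_{W^{2,2}}^2
\quad\mbox{if }\varphi\perp k_1(a),\dots,k_4(a).
$$

A surface $M$ which is $C^1$-close to $\Sigma_H$ is the normal graph of a
$C^1$-small function $\varphi_a$ over each $\Sigma(a)$ with small $a$.
Consider the continuous map
$a\mapsto\big(\int\varphi_ak_i(a)\,d\mu\big)_{i=1}^4$. For $M=\Sigma_H$ it
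has a nondegenerate zero at $a=0$, its derivative being minus the Gram
matrix of the $k_i$. For $M$ close to $\Sigma_H$ the map changes little in
the uniform norm, so by degree theory it still has a small zero $a$. Fix
this $a$ and put $\varphi=\varphi_a$.

The energy density of a normal graph is a polynomial of degree two in
$\nabla^2\varphi$, with coefficients smooth in $a$, the point, $\varphi$
and $\nabla\varphi$. Taylor's formula gives
$$
4\big(E(M)-\pi\big)=\tfrac12\cQ_a(\varphi)
+O\big(\|\varphi\|_{C^1}\|\varphi\|_{W^{2,2}}^2\big)
\ge\tfrac\delta4\|\varphi\|_{W^{2,2}}^2
$$
if the neighborhood is small enough. This proves a).

b) For $H<H_*$ the index is positive, which gives the claim. Every open
neighborhood of $\Sigma_{H_*}$ contains spheres $\Sigma_H$ with $H<H_*$,
so the claim also holds for $H=H_*$. \eop

\section{Final remarks and open questions}
\label{sec7}

We add two remarks on the hypotheses.

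\begin{enumerate}
\item
In Theorem \ref{th-global} the condition $K\ge1$ cannot be replaced by
positivity of the principal curvatures. For $\tau=1$, \eqref{sphere} gives
$\det S=h-(1-\nu^2)^2/(h+1)$ on $\Sigma_H$. This is positive for
$h=0.63<h_2$. By Theorem \ref{th-local}, there are embedded spheres with
positive principal curvatures and $E<\pi$.

\item
In Theorem \ref{th-tori} the symmetry cannot be dropped, even for small
tori. Take the Clifford torus with radii $r$ and $\sqrt2r$ and unit axis
$e$ in a tangent space, and apply the exponential map. By
\cite[Proposition 4.1]{IMM}, in our normalization of $H$,
$$
\int H^2d\mu=2\pi^2-\sqrt2\pi^2
\big(\mathrm{Scal}-\mathrm{Ric}(e,e)\big)r^2+o(r^2).
$$
For $e=e_1$ we have $\mathrm{Scal}=\mathrm{Ric}(e,e)=-2\tau^2$. Since
$\int\nu^2d\mu$ is of exact order $r^2$, we get $E<\pi^2/2$ for small $r$.
\end{enumerate}

The bounds $\pi$ and $\pi^2/2$ and the threshold $H_*$ are sharp. We have
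not found the optimal hypotheses for the global inequality $E\ge\pi$, and
our $\varepsilon$ is not explicit. In particular, we leave open the
following questions:

\begin{enumerate}
\item
Does $E\ge\pi$ hold for all closed surfaces with $K\ge0$?

\item
What is the infimum of the numbers $H_1$ such that $E\ge\pi$ for all
closed surfaces with $H\ge H_1$? It is finite by Corollary
\ref{cor-thin}, and it is at least $H_*$ by Theorem \ref{th-local}.
\end{enumerate}

\section{Appendices}
\label{sec8}

\subsection{Proof of Proposition \ref{prop-id}}
\label{sec8.1}

Let $X=(1-\nu^2)\partial_\nu$ and $N=\nu X$. From
$(1-\nu^2)\Delta=X^2+\partial_\theta^2$ we get
$\Delta X=X\Delta-2\nu\Delta$, and then
\begin{align*}
\Delta\circ D&=D\Delta+4N+2-6\nu^2,\\
N\circ D&=DN+2\nu^2(1-\nu^2),\\
\Delta N&=N\Delta+(2-4\nu^2)\Delta-2\partial_\theta^2-2N,\\
N^2&=\nu^2(1-\nu^2)\Delta-\nu^2\partial_\theta^2+(1-\nu^2)N .
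\end{align*}
Since $\cL=-D\Delta+2N$, these relations give
$$
\cL^2=D^2\Delta^2-2D(1-\nu^2)\Delta+4cN+4h\,\partial_\theta^2 .
$$
As $1-\nu^2=c-D$, this is \eqref{id1}.

Next we write
$$
\cP=\frac1{2c}LD^2L-DL+2(\partial_\theta^2-N+1-\nu^2).
$$
The same relations give
$$
\Delta\circ(\partial_\theta^2-N+1-\nu^2)
=(\partial_\theta^2-N-1+3\nu^2)L .
$$
Also $2(N+1-3\nu^2)\psi=\dv(\psi\nabla D)$ for every function $\psi$.
Hence, with $\eta=D^2L\varphi$,
\begin{align*}
\Delta\cP\varphi
&=\frac1{2c}\Delta L\eta-\Delta\Big(\frac\eta D\Big)
+\frac{2\eta_{\theta\theta}}{D^2}-\dv\Big(\frac{\eta\nabla D}{D^2}\Big)\\
&=\frac1{2c}\Delta L\eta+\frac{\cL\eta+2\eta_{\theta\theta}}{D^2}.
\end{align*}
Multiplying by $2cD^2$ and using \eqref{id1}, we obtain \eqref{id2}. \eop

\subsection{Bounds for the threshold}
\label{sec8.2}

Put $t=\nu^2$. From \eqref{SL} we compute
\begin{align*}
(\cL_2-4)1&=6h-4+2t,\\
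(\cL_2-4)t&=-2h+(20h-2)t+12t^2,\\
(\cL_2-4)t^2&=-12ht+(42h-8)t^2+30t^3 .
\end{align*}
For $h=0.63$ this gives
$$
(\cL_2-4)(7-t)=-0.28+3.4t-12t^2<0 ,
$$
and for $h=0.64$ it gives
$$
(\cL_2-4)(100-14t+5t^2)=1.92+t\,(10.4-73.6t+150t^2)>0 .
$$
The signs hold because both quadratic polynomials on the right have
negative discriminants.

The two test functions are positive. Pairing these inequalities with the
positive first eigenfunction of $\cL_2$, with the weight
$(1-\nu^2)^2D^{-2}$, we obtain
$\Lambda_{2,1}(0.63)<4<\Lambda_{2,1}(0.64)$. Hence $0.63<h_2<0.64$.

\end{document}
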